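\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\mo}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bX}{\mathbb{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
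\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Krull-Gabriel dimension of self-injective algebras]{Self-injective algebras with Krull-Gabriel dimension are domestic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite-dimensional self-injective algebra over an algebraically closed field is domestic whenever its Krull-Gabriel dimension is defined. This settles one implication of a conjecture of Prest for all self-injective algebras. We show that, modulo projective modules, the homomorphisms between general mouth modules of homogeneous tubes belong to the transfinite radical. We show also that, if there are no such homomorphisms, then every generic module is separated from all the others by a finitely presented functor.
\end{abstract}
\maketitle

\section{Introduction and the main results}\label{intro}

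In this paper $K$ is an algebraically closed field, all algebras are finite-dimensional over $K$, and ``almost all'' means all but finitely many. Given an algebra $A$, we write $\mo A$ for the category of finite-dimensional right $A$-modules, $D$ for the duality $\Hom_K(-,K)$, $\Gamma_A$ for the Auslander-Reiten quiver and $\tau$ for the Auslander-Reiten translation. The homomorphisms $X\to Y$ which factor through a projective module form a subspace $\cP(X,Y)$, and $\sHom_A(X,Y)=\Hom_A(X,Y)/\cP(X,Y)$.

Let $\rad_A$ be the radical of $\mo A$ and $\rad_A^\infty$ the intersection of its finite powers. Put $J_0=\rad_A$ and $J_{\alpha+1}=J_\alpha^2$, and take intersections at limit ordinals. The intersection $\rad_A^*$ of all the ideals $J_\alpha$ is the \emph{transfinite radical} of $\mo A$ (see \cite{Pr1,Sc2}).

A related invariant comes from the abelian category $\cF$ of finitely presented $K$-linear functors $\mo A\to\mo K$. Put $\cF_{-1}=0$, let $\cF_{\alpha+1}$ consist of the functors having finite length in $\cF/\cF_\alpha$, and take unions at limit ordinals. The \emph{Krull-Gabriel dimension} $\KG(A)$ is the least $\alpha$ with $\cF_\alpha=\cF$. If there is no such $\alpha$, the dimension is \emph{undefined} and we write $\KG(A)=\infty$. Auslander \cite{Au} proved that $\KG(A)=0$ characterizes finite representation type. The value $1$ never occurs \cite{He,Kr}, and the hereditary algebras of Euclidean type have dimension $2$ \cite{Ge1}.

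An algebra is either tame or wild \cite{Dr}. A tame algebra is \emph{domestic} if finitely many one-parameter families suffice to describe almost all indecomposable modules in every dimension. A \emph{generic} module is an indecomposable module of infinite dimension which has finite \emph{endolength}, that is, finite length over its endomorphism ring. By Crawley-Boevey \cite{CB2}, a tame algebra is domestic precisely when it has finitely many generic modules up to isomorphism.

Prest conjectured that $\KG(A)\neq\infty$ if and only if $A$ is domestic; see \cite[Conjecture 9.1.15]{Pr2}, and \cite[Section 5]{Sch} for a recent use of the hypothesis $\KG(A)\ne\infty$. The conjecture has been confirmed for several classes whose module categories are understood in detail. They include the string algebras \cite{LPP,Sc1}, the strongly simply connected algebras \cite{KP,We}, the generalized multicoil algebras \cite{Ma} and the cycle-finite algebras \cite{Sk}. For self-injective algebras the closest result known to us is due to Pastuszak \cite{Pa}. Using Galois coverings, he proved that a representation-infinite standard self-injective algebra of polynomial growth has dimension $2$ if it is domestic, and undefined dimension otherwise. Weighted surface algebras are studied in \cite{EJP}. These arguments depend on a description of the algebras, and none is available for the tame self-injective algebras in general.

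Our main result needs no such description.

\begin{thm}\label{thm1}
Let $A$ be a self-injective algebra with $\KG(A)\neq\infty$. Then $A$ is domestic.
\end{thm}

The theorem makes no assumption on the growth of $A$, on the existence of coverings or on the characteristic of $K$. It does not give the whole of Prest's conjecture: we do not treat algebras which are not self-injective, and we prove nothing new about the converse implication.

In related work, Malicki and Skowro\'nski \cite{MS} decide whether $\rad_A^\infty$ vanishes on a component by carrying a nonzero homomorphism along rays and corays until it is detected on a few test modules. For a tube, the test modules are those on the mouth \cite[Proposition 2.5 and Section 4]{MS}. In the presence of a separating family of components, they also determine when there are only finitely many generic modules \cite[Corollary 1.11]{MS}. We also consider mouth modules, but study the transfinite radical and work in the stable category instead of assuming a separating family.

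For a tame algebra, each generic module $G$ determines a family of homogeneous tubes with mouth modules $G_\lambda$, where $\lambda$ runs through a cofinite subset $U_G$ of $K$ (see Proposition \ref{prop-fam}). Theorem \ref{thm1} will be deduced from two results on these modules. In both, $G$ and $H$ are allowed to coincide.

\begin{thm}\label{thm2}
Let $A$ be a tame self-injective algebra, $G$ and $H$ generic modules, and $\lambda\in U_G$. For almost all $\mu\in U_H$ the following hold.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item $\Hom_A(G_\lambda,H_\mu)=\rad_A^*(G_\lambda,H_\mu)+\cP(G_\lambda,H_\mu)$.
\item $\Hom_A(H_\mu,G_\lambda)=\rad_A^*(H_\mu,G_\lambda)+\cP(H_\mu,G_\lambda)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm3}
Let $A$ be a tame self-injective algebra satisfying the following condition.
\begin{enumerate}
\item[(O)] For all generic modules $G,H$ and every $\lambda\in U_G$, the spaces $\sHom_A(G_\lambda,H_\mu)$ and $\sHom_A(H_\mu,G_\lambda)$ vanish for almost all $\mu\in U_H$.
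\end{enumerate}
Then for every generic module $B$ there is a functor $F\in\cF$ such that $F(B)\neq0$ and $F(G)=0$ for all generic modules $G\not\cong B$.
\end{thm}

Finite-dimensional Hopf algebras are self-injective \cite{LS}, and so Theorem \ref{thm1} has the following consequence.

\begin{cor}\label{cor4}
Every nondomestic block of a finite-dimensional Hopf algebra over $K$ has undefined Krull-Gabriel dimension.
\end{cor}

Combining Theorem \ref{thm1} with the results of Auslander and Pastuszak quoted above, we obtain both implications of the conjecture for the self-injective algebras which are standard in the sense of \cite{Pa}.

\begin{cor}\label{cor5}
Let $A$ be a standard self-injective algebra. Then $\KG(A)=0$ if $A$ is representation-finite, $\KG(A)=2$ if $A$ is representation-infinite and domestic, and $\KG(A)=\infty$ otherwise.
\end{cor}

Section \ref{sec2} collects the known results that we need and draws two consequences from them. Theorems \ref{thm2}, \ref{thm3} and \ref{thm1} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively. General background can be found in the books \cite{ARS,Ha,Pr2,SY}.

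\section{Preliminary results}\label{sec2}

Every $F\in\cF$ has a resolution
\begin{equation}\label{eq-res}
0\to\Hom_A(X'',-)\to\Hom_A(X',-)\to\Hom_A(X,-)\to F\to0
\end{equation}
with $X,X',X''$ in $\mo A$. It extends $F$ to arbitrary $A$-modules, and evaluation at a module is an exact functor on $\cF$. The functors $-\otimes_AW$, for finite-dimensional left modules $W$, belong to $\cF$. So does the simple functor $S_N=\Hom_A(N,-)/\rad_A(N,-)$ for each indecomposable $N$ in $\mo A$.

The first proposition is \cite[Proposition 8.15 and Corollary 8.14]{Kr}; see also \cite{Pr1}.

\begin{prop}\label{prop-KG}
If $\KG(A)\neq\infty$, then $A$ is not wild and $\rad_A^*=0$.
\end{prop}

Next we recall Crawley-Boevey's theory of characters \cite{CB3,CB4}, in its form for functors.

\begin{prop}\label{prop-char}
Let $\chi$ be a nonzero function from $\cF$ to the nonnegative integers which is additive on short exact sequences. Then there are indecomposable modules $N_1,\dots,N_s$ of finite endolength, not necessarily distinct, such that
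\[\chi(F)=\sum_{i=1}^s\operatorname{length}_{\End_A(N_i)}F(N_i)\qquad\text{for all }F\in\cF.\]
\end{prop}

We also recall that an indecomposable module of finite endolength is a closed point of the Ziegler spectrum, so it is determined by the functors in $\cF$ which vanish on it \cite[Chapter 5]{Pr2}.

The following description of tame algebras is \cite[Theorem 5.4 and Corollary 5.7]{CB2}, which builds on \cite{CB1}.

\begin{prop}\label{prop-fam}
Let $A$ be tame. For each generic module $G$ one can choose a cofinite subset $U_G\subseteq K$, with coordinate ring $R_G=K[x]_f$, and an $R_G$-$A$-bimodule $\bG$, free of finite rank over $R_G$, with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item $K(x)\otimes_{R_G}\bG\cong G$.
\item The modules $G_\lambda[n]=\bG/(x-\lambda)^n\bG$, for $\lambda\in U_G$ and $n\geq1$, are indecomposable and pairwise nonisomorphic.
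\item With $G_\lambda[0]=0$, multiplication by $x-\lambda$ and the canonical projections give almost split sequences
\[0\to G_\lambda[n]\to G_\lambda[n+1]\oplus G_\lambda[n-1]\to G_\lambda[n]\to0.\]
\end{enumerate}
Moreover, $A$ is domestic if and only if it has finitely many generic modules up to isomorphism.
\end{prop}

We fix these bimodules and put $G_\lambda=G_\lambda[1]$. In what follows, a \emph{mouth module} is a module of the form $G_\lambda$. It is nonprojective and satisfies $\tau G_\lambda\cong G_\lambda$. The generic $A^{\rm op}$-modules are the $K(x)$-duals of the generic $A$-modules, and for $A^{\rm op}$ we use the bimodules $\Hom_{R_G}(\bG,R_G)$. Its mouth modules are then the modules $DG_\lambda$.

\begin{lem}\label{lem-spec}
Let $A$ be tame, and let $G$ and $H$ be generic modules.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item For $F\in\cF$ we have $\dim_KF(G_\lambda)=\dim_{K(x)}F(G)$ for almost all $\lambda$.
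\item If $G\not\cong H$, then only finitely many $G_\lambda$ are isomorphic to modules $H_\mu[n]$.
\item If two $K[x]$-$A$-bimodules, free of finite rank over $K[x]$, have isomorphic fibres at infinitely many points, then they become isomorphic over $K(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The rank of a matrix over $K[x]_f$ equals the rank of almost all its specializations. This gives (i) for representable functors, and the general case follows from \eqref{eq-res}.

In (ii), an isomorphism $G_\lambda\cong H_\mu[n]$ forces $n=1$, by Proposition \ref{prop-fam}(iii). If there are infinitely many such isomorphisms, then (i) shows that the same functors vanish on $G$ and on $H$. Hence $G\cong H$.

In (iii), the homomorphisms between the fibres are the solutions of a specialized system of linear equations over $K[x]$. At almost all points, therefore, each of them lifts to a homomorphism of bimodules. A lift of an isomorphism has nonzero determinant.
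\end{proof}

Assume for the rest of this section that $A$ is self-injective. The stable category is triangulated with suspension $\Omega^{-1}$, and $\tau\cong\Omega^2\nu$ is a triangle autoequivalence, where $\nu$ is the Nakayama functor. The functor $\tau^{-1}$ is induced by $-\otimes_A\Lambda$ for a bimodule $\Lambda$ which is projective on each side: one takes the second cosyzygy, over the enveloping algebra, of the bimodule defining $\nu^{-1}$. There are natural isomorphisms
\begin{equation}\label{eq-AR}
\Ext^1_A(Y,X)\cong D\sHom_A(X,\tau Y),\qquad
\Tor_1^A(M,DX)\cong\sHom_A(\tau^{-1}X,M).
\end{equation}

By \cite{HPR}, a component of the stable Auslander-Reiten quiver containing a $\tau$-periodic module is finite or a stable tube. Given such a tube, let $M_n$ be the direct sum of its modules of quasi-length $n$, and put $M_0=0$. Adding up almost split sequences, we obtain exact sequences
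\begin{equation}\label{eq-tube}
0\to M_n\to M_{n+1}\oplus M_{n-1}\oplus Q_n\to M_n\to0\qquad(n\geq1),
\end{equation}
where the $Q_n$ are projective and almost all zero. The next lemma is a numerical version of the construction of generic modules from tubes in \cite{Kr}.

\begin{lem}\label{lem-slope}
If $F\in\cF$ vanishes on all generic modules, then the sequence $\dim_KF(M_n)$ is bounded.
\end{lem}

\begin{proof}
For a fixed $X$, the functor $\Hom_A(X,-)$ is exact on \eqref{eq-tube} when $n$ is large. So $\dim_K\Hom_A(X,M_n)$ is eventually an affine function of $n$. By \eqref{eq-res}, the same holds for $\dim_KF'(M_n)$ with any $F'\in\cF$. Its slope $\chi(F')$ is a nonnegative integer, additive in $F'$.

We must show that $\chi(F)=0$. If $\chi\neq0$, decompose it by Proposition \ref{prop-char}. No $N_i$ is finite-dimensional, because $\chi(S_N)=0$ and $S_N(N)\neq0$ for every indecomposable $N$ in $\mo A$. Thus all the $N_i$ are generic, and $\chi(F)=0$.
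\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

In this section $A$ is tame and self-injective. We shall factor homomorphisms between mouth modules through further mouth modules. The model is the existence of intermediate slopes for tubular algebras \cite{Ri}, which is responsible for their undefined Krull-Gabriel dimension \cite{Ge2}.

Let $X,Y$ be in $\mo A$ and let $L$ be generic. For a finite set $\Sigma\subseteq K$, consider the subspace of $\Hom_A(X,Y)$ spanned by the maps factoring through some $L_\nu$ with $\nu\in U_L\setminus\Sigma$. These subspaces decrease as $\Sigma$ grows, so there is a smallest one, $\cI_L(X,Y)$. We put
\[\cI(X,Y)=\cP(X,Y)+\sum_L\cI_L(X,Y),\]
summing over all generic modules $L$. Then $\cI$ is an ideal of $\mo A$ with the following properties.
\begin{enumerate}
\item[(I1)] Given $X,Y,L$, for almost all $\nu$ every map $X\to Y$ factoring through $L_\nu$ lies in $\cI$.
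\item[(I2)] Every map in $\cI_L(X,Y)$ is a sum of maps factoring through modules $L_\nu$ with $\nu$ outside any prescribed finite set.
\item[(I3)] The ideal $\cI/\cP$ of the stable category is invariant under $\tau$ and $\tau^{-1}$.
\end{enumerate}
The last property holds because $\tau L_\nu\cong L_\nu$.

In the first proposition we carry a nonzero composition along the rays and corays of a tube, a step resembling one in \cite{MS}, and count how many independent compositions are produced.

\begin{prop}\label{prop-tube}
Let $Z$ be a nonprojective indecomposable $\tau$-periodic module, and $Y$ an indecomposable module outside the component of $\Gamma_A$ containing $Z$. Then $vu\in\cI(X,Y)$ for all $X$ in $\mo A$, $u\in\rad_A^\infty(X,Z)$ and $v\in\Hom_A(Z,Y)$.
\end{prop}

\begin{proof}
If the component of $Z$ is finite, then $Z$ belongs to a representation-finite block and $u=0$. So we may assume that $Z$ lies in a stable tube of the stable quiver, and use \eqref{eq-tube}.

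Let $w$ be a linear form on $\Hom_A(X,Y)$ vanishing on $\cI(X,Y)$. It defines a morphism of functors
\[\Hom_A(X,-)\to D\Hom_A(-,Y),\qquad u\mapsto(v\mapsto w(vu)).\]
Its image $F$ lies in $\cF$ and vanishes on projective modules. By (I1) and Lemma \ref{lem-spec}(i), $F$ vanishes on all generic modules. Let $F'\subseteq F$ be the image of $\rad_A^\infty(X,-)$. It suffices to show that $F'(Z)=0$.

Let $0\to\tau M\xrightarrow{f}E\xrightarrow{g}M\to0$ be an almost split sequence with $M$ in the tube. We have $\rad_A^{j+1}(X,M)=g\rad_A^j(X,E)$ for all $j$. Hence $\rad_A^\infty(X,M)=g\rad_A^\infty(X,E)$, and $F'(g)$ is surjective. Every map $\tau M\to Y$ factors through $f$, since $Y\not\cong\tau M$. Hence $F'(f)$ is injective. As $gf=0$, we get
\[\dim_KF'(E)\geq\dim_KF'(\tau M)+\dim_KF'(M).\]
The numbers $s_n=\dim_KF'(M_n)$ therefore satisfy $s_0=0$ and $s_{n+1}+s_{n-1}\geq2s_n$. By Lemma \ref{lem-slope} they are bounded. A bounded convex sequence of nonnegative integers starting at $0$ is zero, and so $F'(Z)=0$.
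\end{proof}

\begin{prop}\label{prop-key}
Let $X$ be a mouth module and $H$ a generic module. For almost all $\mu\in U_H$ we have $\Hom_A(X,H_\mu)=\cI(X,H_\mu)$ and $\Hom_A(H_\mu,X)=\cI(H_\mu,X)$.
\end{prop}

\begin{proof}
The second assertion is the first one for $A^{\rm op}$. Suppose that the first equality fails for infinitely many $\mu$. Choose such a value $\mu_0$ with $Y=H_{\mu_0}\not\cong X$. Then $X$ and $Y$ lie in different tubes. We proceed in four steps.

(1) Let $W\subseteq\Ext^1_A(Y,X)$ be the annihilator of $\cI(X,\tau Y)$ under \eqref{eq-AR}. It is nonzero, because $\tau Y\cong Y$. For $\xi\in\Ext_A^1(Y,X)$, $\varphi\colon X\to M$ and $\psi\colon M\to\tau Y$, naturality gives
\begin{equation}\label{eq-pair}
\langle\varphi_*\xi,\psi\rangle=\langle\xi,\psi\varphi\rangle.
\end{equation}
It follows that $\xi\in W$ if and only if $\varphi_*\xi=0$ for all $M$ and all $\varphi\in\cI(X,M)$.

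Fix isomorphisms $\tau X\cong X$ and $\tau Y\cong Y$. Then $\tau$ induces a linear automorphism of $\Ext_A^1(Y,X)=\sHom_A(Y,\Omega^{-1}X)$. By (I3) and the last description of $W$, this automorphism preserves $W$. Since $K$ is algebraically closed, it has an eigenvector
\[\xi\colon\quad0\to X\xrightarrow{\,i\,}E\to Y\to0\]
in $W$. As $\tau$ is a triangle functor, the triangle of $\xi$ is isomorphic to its image under $\tau$. So $\tau E\cong E$ in the stable category. Consequently, every nonprojective indecomposable summand of $E$ is $\tau$-periodic.

(2) We claim that $i\in\rad_A^\infty$. Write $X=G_\lambda$, and let $u_n\colon X\to G_\lambda[n+1]$ be multiplication by $(x-\lambda)^n$. The projection $G_\lambda[n+1]\to G_\lambda[n]$ annihilates $u_n$. So Proposition \ref{prop-fam}(iii) and induction on $n$ give
\[\rad_A^n(X,-)=\Hom_A(G_\lambda[n+1],-)\,u_n\qquad(n\geq0).\]
Suppose that $i\in\rad_A^n\setminus\rad_A^{n+1}$. Then $i=i'u_n$, where $i'$ is not radical and hence is a split monomorphism. Thus $u_n$ factors through $i$, and so does every map in $\rad_A^n(X,-)$. This applies to all maps $\varphi\colon X\to\tau Y$, because $X$ and $\tau Y$ lie in different components. Hence $\varphi_*\xi=0$ for all of them, and \eqref{eq-pair} gives $\xi=0$, a contradiction.

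(3) For almost all $\mu$, every map $\varphi\colon X\to H_\mu$ factors through $i$. Indeed, by (I1), for almost all $\mu$ all the compositions $\psi\varphi$ with $\psi\colon H_\mu\to\tau Y$ lie in $\cI$. Then $\varphi_*\xi=0$ by \eqref{eq-pair}.

(4) Discard also the finitely many $\mu$ for which $H_\mu$ lies in a component containing a summand of $E$. For the remaining $\mu$, every map $X\to H_\mu$ is a sum of compositions $X\to Z\to H_\mu$, where $Z$ is an indecomposable summand of $E$ and the first map is in $\rad_A^\infty$. Such a composition lies in $\cP$ if $Z$ is projective, and in $\cI$ otherwise, by (1) and Proposition \ref{prop-tube}. So the first equality holds for almost all $\mu$, contrary to our assumption.
\end{proof}

We can now prove Theorem \ref{thm2}. We show by induction on $\alpha$ that
\begin{equation}\label{eq-ind}
\cI(X,Y)\subseteq J_\alpha(X,Y)+\cP(X,Y)\qquad\text{for all mouth modules }X,Y.
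\end{equation}
By (I2) and Proposition \ref{prop-key}, a map in $\cI(X,Y)$ is, modulo $\cP$, a sum of compositions $X\to L_\nu\to Y$ in which $L_\nu\not\cong X$ and both factors belong to $\cI$. This proves \eqref{eq-ind} for $\alpha=0$, and gives the step from $\alpha$ to $\alpha+1$. If $\alpha$ is a limit ordinal, then $J_\alpha(X,Y)=J_\beta(X,Y)$ for some $\beta<\alpha$, because $\Hom_A(X,Y)$ is finite-dimensional. So \eqref{eq-ind} holds for all $\alpha$.

For the same reason, $\rad_A^*(X,Y)=J_\alpha(X,Y)$ for some $\alpha$. Theorem \ref{thm2} now follows from Proposition \ref{prop-key}. \qed

\smallskip

The finite set of exceptional values in Theorem \ref{thm2} cannot be chosen independently of $\lambda$, even for modules in different tubes.

\begin{ex}
Let $A=K[a,b]/(a^2,b^2)$ with $\operatorname{char}K\neq2$. This algebra is domestic, $\rad_A^*=0$, and the modules $B_\lambda=A/(a-\lambda b)A$ are mouth modules. For $\mu\neq\lambda$, the space $\Hom_A(B_\lambda,B_\mu)$ is spanned by the map $1\mapsto b$. The injective envelope $B_\lambda\to A$ sends $1$ to $a+\lambda b$, whose image in $B_\mu$ is $(\lambda+\mu)b$. Hence $\sHom_A(B_\lambda,B_\mu)\neq0$ exactly when $\mu=\pm\lambda$. So condition (O) holds, but for $\lambda\neq0$ there is a map $B_\lambda\to B_{-\lambda}$ in $\rad_A^\infty$ which does not belong to $\rad_A^*+\cP$.
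\end{ex}

\section{Proof of Theorem \ref{thm3}}\label{sec4}

Let $A$ be tame and self-injective, and fix a generic module $B$ with bimodule $\bB$. We record the homomorphisms from a module to the modules $B_\lambda[n]$ in a coherent sheaf on $\bP^1$; compare the description of homomorphism spaces over tame algebras in \cite{BDZZ}. Condition (O) is used only in the final part of the section.

Put $U=U_B$ and $\Sigma=\bP^1\setminus U$, a finite set, and let $\sO$ be the structure sheaf of $\bP^1$. Choose a finite-dimensional left $A$-submodule of $\bB^\vee=\Hom_{R_B}(\bB,R_B)$ which generates $\bB^\vee$ over $R_B$. Inside the constant sheaf $\bB^\vee\otimes_{R_B}K(x)$ it generates an $\sO$-submodule $\sE$. This is a globally generated vector bundle with a left action of $A$, and $\sE(U)=\bB^\vee$. For $M$ in $\mo A$ we define the coherent sheaf
\[\sN(M)=M\otimes_A\sE.\]

Fix a point $p\in\bP^1$, and an affine line in $\bP^1$ containing $p$, with a coordinate $t$ vanishing at $p$. Let $\bE$ be the module of sections of $\sE$ on this line, and put
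\[\cO=K[t]_{(t)},\qquad\bX=\Hom_{K[t]}(\bE,K[t]),\qquad X_n=\bX/t^n\bX.\]
If $p=\lambda\in U$, then $X_n\cong B_\lambda[n]$. Let $N(M)$ be the stalk of $\sN(M)$ at $p$, and $T(M)$ its torsion submodule. Since $T$ vanishes on projective modules, it is a functor on the stable category. Adjunction gives an isomorphism
\begin{equation}\label{eq-adj}
\Hom_A(M,X_n)\cong\Hom_{\cO}(N(M),\cO/t^n\cO),\qquad v\mapsto\varepsilon\circ N(v),
\end{equation}
where $\varepsilon\colon N(X_n)\to\cO/t^n\cO$ is the evaluation.

\begin{lem}\label{lem-block}
If $p=\lambda\in U$, then the multiplicity of $\cO/t^n\cO$ as a summand of $N(M)$ equals the multiplicity of $B_\lambda[n]$ as a summand of $M$.
\end{lem}

\begin{proof}
Put $h_n=\dim_K\Hom_A(M,B_\lambda[n])$. The number $2h_n-h_{n+1}-h_{n-1}$ equals the first multiplicity by \eqref{eq-adj}, and the second by Proposition \ref{prop-fam}(iii).
\end{proof}

At the points of $\Sigma$ we need a substitute for this lemma. If $M$ is itself a $K[t]$-$A$-bimodule, then $t$ acts on $M\otimes_A\bE$ in two ways. From now on, $x$ denotes the action through $\bE$ and $y$ the action through $M$. The $\cO$-module structure is always the one given by $x$. Note that $\varepsilon(yz)=\varepsilon(xz)=t\varepsilon(z)$ for $z\in N(X_n)$.

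\begin{lem}\label{lem-cyc}
There are an integer $c\geq0$ and elements $e_n\in T(X_n)$ such that $(xy)^cT(X_n)\subseteq\cO e_n$ for all $n\geq1$.
\end{lem}

\begin{proof}
Consider the finitely generated $K[x,y]$-module $V=\bX\otimes_A\bE$. For almost all $\mu\in K$, the module $\bX/(t-\mu)\bX$ is the mouth module of $B$ at the point $t=\mu$. By Lemma \ref{lem-block}, the torsion submodule of the $K[x]$-module $V/(y-\mu)V$ then has length one at $x=\mu$, and is otherwise supported on $\Sigma$.

The Smith normal form of $K(y)\otimes_{K[y]}V$ over $K(y)[x]$ specializes to that of $V/(y-\mu)V$ for almost all $\mu$. So the product of its monic invariant factors specializes to $(x-\mu)f_\mu(x)$, where $f_\mu$ is monic of fixed degree and has its roots in $\Sigma$. There are finitely many such polynomials. Hence this product equals $(x-y)f(x)$ for some nonzero $f\in K[x]$.

It follows that, after inverting $f(x)$ and the nonzero polynomials in $y$, the module $V$ becomes isomorphic to
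\[V_0=K[x,y]^s\oplus K[x,y]/(x-y)\]
for some $s$. Clearing denominators, we find $K[x,y]$-linear maps $\alpha\colon V\to V_0$ and $\beta\colon V_0\to V$ such that $\beta\alpha$ is multiplication by $f(x)^md(y)$, with $d\neq0$.

Reduce modulo $y^n$ and localize at $x=0$. Then $V$ becomes $N(X_n)$, and $f(x)^md(y)$ becomes a unit times $x^iy^j$, with $i,j$ independent of $n$. The first summand of $V_0$ becomes free over $\cO$, and the second becomes $\cO/t^n\cO$. Let $e_n$ be the image under $\beta$ of the generator of the second summand. Then $ye_n=xe_n$ and $\beta\alpha\,T(X_n)\subseteq\cO e_n$. We may take $c=\max(i,j)$.
\end{proof}

Put $Y_n=X_n\otimes_A\Lambda$. This is a $K[t]$-$A$-bimodule which represents $\tau^{-1}X_n$ in the stable category.

\begin{lem}\label{lem-Y}
There is an integer $a\geq0$ such that the following hold for all $n\geq1$.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
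\item There are bimodule maps $\theta\colon X_n\to Y_n$ and $\theta'\colon Y_n\to X_n$ with $\theta\theta'-t^a\in\cP(Y_n,Y_n)$.
\item There is an element $e_n'\in T(Y_n)$ with $ye_n'=xe_n'$ such that, for each $M$ in $\mo A$, every $g\in T(M)$ with $x^ng=0$ is of the form $T(u)e_n'$ for some $u\colon Y_n\to M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The bimodule $\bX\otimes_A\Lambda$ is free of finite rank over $K[t]$. Since $\tau^{-1}B_\lambda\cong B_\lambda$, almost all its fibres are isomorphic to the direct sum of the corresponding fibre of $\bX$ and a projective module. The same projective module $Q$ occurs at infinitely many points. By Lemma \ref{lem-spec}(iii), the bimodules $\bX\otimes_A\Lambda$ and $\bX\oplus(K[t]\otimes_KQ)$ become isomorphic over $K(t)$. After localizing at $p$, there are therefore bimodule maps between them in both directions whose compositions equal $t^a$, for some $a$. Reduction modulo $t^n$ gives (i).

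(ii) We have $\bE/t^n\bE\cong DX_n$ as bimodules. Consider the exact sequence
\[0\to\sE_p\xrightarrow{\,t^n\,}\sE_p\to DX_n\to0.\]
Its connecting homomorphism, combined with \eqref{eq-AR}, gives a surjection
\[\delta\colon\sHom_A(Y_n,M)\cong\Tor_1^A(M,DX_n)\to\{g\in N(M)\mid x^ng=0\}.\]
It is natural in $M$ and satisfies $\delta(ut)=x\delta(u)$. Put $e_n'=\delta(1_{Y_n})$. Then $\delta(u)=T(u)e_n'$ for every $u$, and in particular $ye_n'=\delta(t)=xe_n'$.
\end{proof}

\begin{prop}\label{prop-long}
There is an integer $c_p$, depending only on $\sE$ and $p$, with the following property. If $M$ and $M'$ are in $\mo A$, and neither $T(M)$ nor $T(M')$ is annihilated by $x^{c_p}$, then $\sHom_A(M,M')\neq0$.
\end{prop}

\begin{proof}
Put $c_p=4c+a$. Choose $g\in T(M)$ generating a summand $\cO/t^n\cO$ of $N(M)$ with $n>c_p$. Choose also $g'\in T(M')$ with $x^ng'=0$ and $x^{c_p}g'\neq0$.

By \eqref{eq-adj} there is a map $v\colon M\to X_n$ such that $z=T(v)g$ satisfies $\varepsilon(z)=1$. Lemma \ref{lem-cyc} gives $(xy)^cz=qe_n$ with $q\in\cO$. Applying $\varepsilon$, we obtain $t^{2c}=q\,\varepsilon(e_n)$ in $\cO/t^n\cO$. As $n>2c$, the element $q$ divides $t^{2c}$, and so
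\[x^{2c}e_n\in\cO[y]\,z.\]
Lemma \ref{lem-cyc} also gives $(xy)^cT(\theta')e_n'\in\cO e_n$. We apply $T(\theta)$ and use Lemma \ref{lem-Y} to get
\[x^{2c+a}e_n'\in\cO\,T(\theta)e_n.\]
Together these relations show that $x^{c_p}e_n'\in T(\theta)(\cO[y]\,z)$.

Finally, choose $u\colon Y_n\to M'$ with $T(u)e_n'=g'$. Then
\[0\neq x^{c_p}g'\in\sum_{j\geq0}\cO\,T(u\theta t^jv)g.\]
Hence $T(u\theta t^jv)\neq0$ for some $j$, and the map $u\theta t^jv\colon M\to M'$ does not factor through a projective module.
\end{proof}

We now assume (O) and construct the functor required in Theorem \ref{thm3}. Put $W_0=H^0(\sE(-1))$ and $W_1=H^0(\sE)$. Since $\sE$ is a globally generated bundle on $\bP^1$, there is an exact sequence of bundles with $A$-action
\[0\to W_0\otimes_K\sO(-1)\to W_1\otimes_K\sO\to\sE\to0.\]
For $M$ in $\mo A$ it yields an exact sequence
\begin{equation}\label{eq-pencil}
(M\otimes_AW_0)\otimes_K\sO(-1)\xrightarrow{\,\pi_M\,}(M\otimes_AW_1)\otimes_K\sO\to\sN(M)\to0.
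\end{equation}
For $m\geq1$, let $F_m(M)$ be the kernel of the map
\[(M\otimes_AW_0)\otimes_KH^1(\sO(-m-1))\to(M\otimes_AW_1)\otimes_KH^1(\sO(-m))\]
induced by $\pi_M$. Each $F_m$ belongs to $\cF$.

Fix $m\geq1$ with $H^0(\sE(-m))=0$. Choose a nonzero section $h\in H^0(\sO(e))$ with divisor $\sum_{p\in\Sigma}c_p\,p$, where $e=\sum_{p\in\Sigma}c_p$. We define $F\in\cF$ to be the image of the morphism $F_{m+e}\to F_m$ given by multiplication by $h$. The proof is completed in three steps.

(1) \emph{For a mouth module $M$, we have $F(M)=0$ if and only if $h$ annihilates the torsion subsheaf of $\sN(M)$.}

The kernel of the fibre of $\pi_M$ at $\lambda\in U$ is a quotient of $\Tor_1^A(M,DB_\lambda)\cong\sHom_A(B_\lambda,M)$. By (O) it is zero for almost all $\lambda$, so $\pi_M$ is injective. The cohomology sequence of \eqref{eq-pencil} then gives $F_j(M)\cong H^0(\sN(M)(-j))$ for $j\geq1$, compatibly with multiplication by $h$.

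Let $M\to I$ be an injective envelope. By (O), for almost all $\lambda$ every map $M\to B_\lambda$ factors through a projective-injective module, and hence extends to $I$. The fibre of $\sN(M)$ at $\lambda$ is $D\Hom_A(M,B_\lambda)$. So the morphism $\sN(M)\to\sN(I)$ is injective on almost all fibres, and its kernel is torsion. Since $I$ is projective, $\sN(I)$ is a summand of a sum of copies of $\sE$, and $H^0(\sN(I)(-j))=0$ for $j\geq m$. Thus all sections of $\sN(M)(-j)$ are torsion for $j\geq m$, and the claim follows.

(2) \emph{We have $F(B)\neq0$.}

For $\lambda\in U$, the sheaf $\sN(B_\lambda)$ has nonzero torsion at $\lambda$, by Lemma \ref{lem-block}, and $h$ does not vanish there. So $F(B_\lambda)\neq0$ by (1). Now apply Lemma \ref{lem-spec}(i).

(3) \emph{We have $F(G)=0$ for every generic module $G\not\cong B$.}

Otherwise $F(G_\mu)\neq0$ for almost all $\mu$. By Lemmas \ref{lem-spec}(ii) and \ref{lem-block}, the torsion of $\sN(G_\mu)$ is supported on $\Sigma$ for almost all $\mu$. By (1), there are a point $p\in\Sigma$ and an infinite set $U'\subseteq U_G$ such that, for all $\mu\in U'$, the torsion of $\sN(G_\mu)$ at $p$ is not annihilated by the $c_p$-th power of a local parameter. Proposition \ref{prop-long} gives $\sHom_A(G_\mu,G_\nu)\neq0$ for all $\mu,\nu\in U'$. This contradicts (O), and Theorem \ref{thm3} is proved. \qed

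\section{Proof of Theorem \ref{thm1}}\label{sec5}

Let $A$ be self-injective with $\KG(A)\neq\infty$. By Proposition \ref{prop-KG}, $A$ is tame and $\rad_A^*=0$. Theorem \ref{thm2} then shows that $A$ satisfies (O).

Suppose that $A$ is not domestic, so that there are infinitely many generic modules. The functors which vanish on almost all of them form a Serre subcategory $\cS$ of $\cF$, and $\Hom_A(A,-)\notin\cS$. By Lemma \ref{lem-spec}(i), $\cS$ contains all the simple functors $S_N$. Following an argument of Herzog and Krause (see \cite{He,Kr}), we produce a generic module on which $\cS$ vanishes.

Let $\cS_\alpha$ be the Serre subcategory generated by $\cS$ and $\cF_\alpha$. As $\KG(A)\neq\infty$, there is a least $\alpha$ with $\Hom_A(A,-)\in\cS_\alpha$, and it has the form $\beta+1$ with $\beta\geq-1$. Every functor in $\cF$ is a subquotient of a finite sum of copies of $\Hom_A(A,-)$, so $\cS_{\beta+1}=\cF$. The objects of $\cS$ and of $\cF_{\beta+1}$ have finite length in $\cF/\cS_\beta$, and hence so do all objects of $\cF$.

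The length in $\cF/\cS_\beta$ is thus a nonzero additive function on $\cF$ which vanishes on $\cS$. By Proposition \ref{prop-char}, there is an indecomposable module $B$ of finite endolength with $F(B)=0$ for all $F\in\cS$. It is not finite-dimensional, since otherwise $S_B\in\cS$ and $S_B(B)\neq0$. So $B$ is generic.

Theorem \ref{thm3} now provides a functor $F$ which vanishes on all generic modules except $B$ and satisfies $F(B)\neq0$. Such a functor belongs to $\cS$, a contradiction. Therefore $A$ is domestic. \qed

\end{document}
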